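\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hb}{\widehat{\beta}}

\title[Convergence to equilibrium without growth restrictions]{Convergence to equilibrium for the damped wave equation and the inertial Cahn--Hilliard equation with supercritical or singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the weakly damped semilinear wave equation and the Cahn--Hilliard equation with inertial term in a bounded domain of any dimension. The potential is real analytic, semiconvex and dissipative. It may grow arbitrarily fast, so energy-supercritical nonlinearities are allowed, or it may be singular (e.g., logarithmic). For all data of finite energy and every positive damping coefficient we construct global dissipative solutions, and we prove that each of them converges in the energy norm to a single equilibrium, with a rate. For polynomial nonlinearities this covers all weak solutions that satisfy the strong energy inequality and all Faedo--Galerkin limits. The proof requires strict separation only for the limit points of the trajectory, and no pointwise bound on the trajectory itself.
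\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weakly damped wave equation
\begin{equation}\label{W}
\begin{cases}
\partial_t^2u+\gamma\partial_tu-\Delta u+f(u)=h & \text{in }(0,\infty)\times\Omega,\\
u=0 & \text{on }(0,\infty)\times\Gamma,
\end{cases}
\end{equation}
and the Cahn--Hilliard equation with inertial term
\begin{equation}\label{CH}
\begin{cases}
\partial_t^2u+\gamma\partial_tu=\Delta\mu,\quad \mu=-\Delta u+f(u)-h & \text{in }(0,\infty)\times\Omega,\\
\partial_\nu u=\partial_\nu\mu=0 & \text{on }(0,\infty)\times\Gamma,
\end{cases}
\end{equation}
with the initial conditions
\begin{equation}\label{IC}
u(0)=u_0,\qquad \partial_tu(0)=u_1\qquad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^n$ ($n\ge1$) is a bounded domain with smooth boundary $\Gamma$, the unknown $u$ takes values in $\R^d$, $\gamma>0$ is the damping coefficient, $h=h(x)$ is a given force, and $f=\nabla F$. Both problems dissipate the sum of a kinetic energy and
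\begin{equation}\label{ene}
E(u):=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)-h\cdot u\Big)dx .
\end{equation}
We have two kinds of potentials in mind. The first is a polynomial of even degree with positive leading coefficient, the degree being arbitrary. The second is the logarithmic potential
\begin{equation}\label{log}
F(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)-cs^2,\qquad s\in(-1,1).
\end{equation}

The steady states may form a continuum, so dissipation of energy does not by itself imply that a solution converges as $t\to\infty$. Convergence can fail for smooth $x$-dependent nonlinearities \cite{JP}. For analytic ones, the main tool is the gradient inequality of {\L}ojasiewicz \cite{Loj} and Simon \cite{Simon}. Jendoubi \cite{Jen} applied it to solutions of \eqref{W} that are precompact in a Sobolev space embedded in $L^\infty(\Omega)$. Haraux and Jendoubi \cite{HJ} treated solutions of finite energy under the restriction
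\[
|f'(s)|\le C(1+|s|^\alpha),\qquad (n-2)\alpha<2 .
\]
See \cite{WZ,CHJ,HJbook} for the borderline case and for further developments. In three dimensions, Strichartz estimates give a smooth attractor up to quintic growth \cite{KSZ}.

For faster growth, global weak solutions exist \cite{Lions,Strauss}, but their uniqueness and regularity are not known. Indeed, smooth solutions of some undamped defocusing systems blow up \cite{Tao,SWZ}. Zelik \cite{Zelik} proved asymptotic regularity in the supercritical range when the damping is sufficiently large. For general $\gamma$, convergence to a single equilibrium has, to our knowledge, remained open, even for global classical solutions. There are two obstacles. The functional $E$ is not defined on any open subset of $H^1$, and the auxiliary Lyapunov functional of \cite{HJ} produces the uncontrolled term $f'(u)\partial_tu$.

Equation \eqref{CH} was proposed for rapid phase transformations \cite{GJ}; see \cite{GSSZ} for regular potentials in three dimensions. Weak solutions with singular potentials were constructed in \cite{SS,BRSS} after adding a viscous term. We know of no convergence result for \eqref{W} or \eqref{CH} with the potential \eqref{log}.

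Without inertia, singular potentials are handled by the \emph{separation property}. One shows that the limit points of a trajectory are steady states, and that steady states stay away from $\pm1$. By parabolic smoothing, the trajectory then stays away from $\pm1$ for large times, and the {\L}ojasiewicz--Simon inequality applies. This strategy is due to Abels and Wilke \cite{AW}; we follow the version developed by Fukao and Wu \cite[Section~4.1]{FW} for dynamic boundary conditions. Recent work needs separation of the trajectory only on a large set of times \cite{GOPW}. With inertia there is no smoothing, and the step from the limit points to the trajectory is lost.

We show that this step can be omitted. Our results are as follows.

\begin{itemize}
\item[(I)] \textit{Global solutions and separation of their limit points.} For all data of finite energy there is a global dissipative solution (Proposition~\ref{exist}). For potentials defined on all of $\R^d$ it is a weak solution in the usual sense; for singular potentials it solves a variational inequality. Its limit points are steady states with values in a compact subset of the domain of $F$ (Theorem~\ref{septhm}).
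\item[(II)] \textit{Long-time behavior.} Every dissipative solution converges in the energy norm to one steady state, at the rate known in the subcritical case (Theorem~\ref{convthm}). There is no restriction on the dimension, the growth of $f$, the size of the data or the size of $\gamma$.
\end{itemize}

To prove (II), we compare $u(t)$ with the minimizer $w(t)$ of $E$ among the functions that have the same first $N$ Fourier coefficients as $u(t)$. By (I), $w(t)$ is separated for large $t$ and depends analytically on these coefficients. The difference $u-w$ is controlled by convexity alone. Reduction by partial convexity is classical \cite{Amann}, and Simon's proof also rests on a Lyapunov--Schmidt reduction. Perturbing the energy by a cross term is taken from \cite{HJ}. The new point is the multiplier in Lemma~\ref{key}, which can be applied to solutions that are unbounded or touch the singular values.

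Section 2 contains the assumptions and the statements. In Section 3 we construct dissipative solutions and compare them with other notions of solution. Sections 4 and 5 contain the proofs of Theorems~\ref{septhm} and~\ref{convthm}. The Appendix collects auxiliary lemmas.

\section{Preliminaries and Main Results}

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega;\R^d)$, $\overline z$ for the mean of $z$ over $\Omega$, and $u'$ for $\partial_tu$. The two problems are treated together, with the following choices:
\begin{alignat*}{4}
\text{for \eqref{W}:}\quad & H:=L^2, &\quad& V:=H^1_0, &\quad& X:=H, &\quad& m:=0;\\
\text{for \eqref{CH}:}\quad & H:=\{z\in L^2:\overline z=0\}, && V:=H^1\cap H, && X:=V^*, && m:=\overline{u_0}.
\end{alignat*}
Let $A$ be the operator $-\Delta$ in $H$ with the corresponding Dirichlet or Neumann condition. When $X=V^*$ we use the inner product $(y,z)_X:=\langle y,A^{-1}z\rangle$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$, with $H$-orthonormal eigenfunctions $e_j\in C^\infty(\overline\Omega;\R^d)$. These are also orthogonal in $V$ and in $X$. We denote by $P$ the orthogonal projection of $L^2$ onto $H$, and by $P_j$ the projection onto the span of $e_1,\dots,e_j$. For $z\in V$,
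\begin{equation}\label{poin}
\|z-P_jz\|^2\le\lambda_{j+1}^{-1}\|\nabla z\|^2,\qquad
\|z\|_X\le C\|z\|,\qquad \|z\|^2\le C\|z\|_X\|\nabla z\| .
\end{equation}
The positive constants $c$ and $C$ may change from line to line.

\subsection{The initial boundary value problem}
Let $R\in(0,\infty]$ and $B:=\{s\in\R^d:|s|<R\}$. We assume:
\begin{itemize}
\item[(A1)] $F:B\to\R$ is real analytic, and $\nabla^2F\ge-KI$ in $B$ for some $K>0$.
\item[(A2)] $f(s)\cdot s/|s|\to+\infty$ as $|s|\to R$.
\item[(A3)] $\gamma>0$, $h\in L^\infty(\Omega;\R^d)$ and $m\in B$.
\item[(A4)] $u_0\in m+V$, $E(u_0)<\infty$ and $u_1\in X$.
\end{itemize}
If $R<\infty$, we extend $F$ to $\partial B$ by lower semicontinuity and by $+\infty$ outside $\overline B$.

\begin{remark}
With $R=\infty$, (A1)--(A2) hold for every scalar polynomial $F$ of even degree at least two with positive leading coefficient. They also hold for $|s|^{2l}-c|s|^2$ ($l=2,3,\dots$) and $e^{|s|^2}-c|s|^2$ in $\R^d$. With $R=1$, they hold for \eqref{log}. Analyticity is used only in Section~5; elsewhere $F\in C^3(B)$ suffices.
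\end{remark}

By (A2), $F$ is bounded below. Hence $E(y)\ge\frac14\|\nabla y\|^2-C$ for $y\in m+V$. Put
\[
\hb(s):=F(s)+\frac K2|s|^2,\qquad \beta(s):=f(s)+Ks .
\]
Then $\hb$ is convex and bounded below, and $|\beta(s)|\to\infty$ as $|s|\to R$. In particular, the subdifferential of $\hb$ is $\beta$, with domain $B$. Given $\varrho<R$, choose $\tau>0$ with $\varrho+\tau<R$. The subgradient inequality at the point $v+\tau\beta(s)/|\beta(s)|$ (at $v$ if $\beta(s)=0$) gives
\begin{equation}\label{coer}
\beta(s)\cdot(s-v)\ge\hb(s)+\tau|\beta(s)|-C\qquad\text{for }s\in B,\ |v|\le\varrho .
\end{equation}

Whenever the integral exists, we set
\[
b(y,z):=\int_\Omega\big(\nabla y:\nabla z+(f(y)-h)\cdot z\big)dx .
\]
Both \eqref{W} and \eqref{CH} then read $(u''+\gamma u',z)_X+b(u,z)=0$ for $z\in V$. The residual of this equation and of \eqref{IC} is
\begin{equation}\label{res}
\xi(\varphi):=\int_0^\infty\big[(u',\varphi')_X-\gamma(u',\varphi)_X-b(u,\varphi)\big]dt+(u_1,\varphi(0))_X .
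\end{equation}
A \emph{test function} is a bounded function $\varphi\in L^\infty(0,\infty;V)$ with $\varphi'\in L^\infty(0,\infty;X)$ that vanishes for large $t$. A \emph{comparison function} is a function $v$ with
\[
v-m\in L^\infty(0,\infty;V),\qquad v'\in L^\infty(0,\infty;X),\qquad \|v\|_{L^\infty((0,\infty)\times\Omega)}<R .
\]

Approximate solutions are not known to converge strongly in the energy space. We therefore record the kinetic and potential energy lost in the limit, in the spirit of \cite{Zelik,EL}.

\begin{definition}\label{def}
A function $u$ is a \emph{dissipative solution} if there are nonnegative $k,p\in L^\infty(0,\infty)$ such that the following hold.
\begin{itemize}
\item[(i)] $u-m\in L^\infty(0,\infty;V)$, $u'\in L^\infty(0,\infty;X)$, $u(0)=u_0$ and $|u|<R$ a.e. The functions $f(u)$ and $f(u)\cdot u$ are integrable on $(0,T)\times\Omega$ for every $T$.
\item[(ii)] The energy $\E:=\frac12\|u'\|_X^2+E(u)+k+p$ satisfies $\E\le\E_0:=\frac12\|u_1\|_X^2+E(u_0)$ a.e., and
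\begin{equation}\label{ein}
\E'+\gamma\big(\|u'\|_X^2+2k\big)\le0\qquad\text{in }\mathcal D'(0,\infty).
\end{equation}
\item[(iii)] For every comparison function $v$ and every $0\le\chi\in C^1_c([0,\infty))$,
\begin{equation}\label{vi}
\xi\big(\chi(u-v)\big)\ge\int_0^\infty\chi\,(p-2k)\,dt .
\end{equation}
\end{itemize}
\end{definition}

By (i) and \eqref{poin}, $u$ is continuous in $L^2$ and weakly continuous in $H^1$. With $\Psi:=(u',u-v)_X$, inequality \eqref{vi} implies
\begin{equation}\label{vid}
\Psi'+\gamma\Psi+b(u,u-v)+p\le(u',u'-v')_X+2k\qquad\text{in }\mathcal D'(0,\infty),
\end{equation}
together with $\Psi(0+)\le(u_1,u_0-v(0))_X$. When $k=p=0$, it is the usual variational inequality for the constraint $|u|\le R$.

\begin{proposition}[Global solutions]\label{exist}
Under {\rm(A1)--(A4)}, each of the problems \eqref{W} and \eqref{CH} has a dissipative solution with the initial data \eqref{IC}.
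\end{proposition}

\begin{proposition}[Consistency]\label{cons}
Assume {\rm(A1)--(A4)}.
\begin{enumerate}
\item If $R=\infty$, every dissipative solution satisfies $\xi(\varphi)=0$ for all test functions. If $R<\infty$, then $|\xi(\varphi)|\le C_T\|\varphi\|_{L^\infty}$ for all test functions that vanish for $t\ge T$.
\item Let $R=\infty$, and suppose that for some $r\ge2$
\[
F(s)\ge c|s|^r-C,\qquad |f(s)|\le C(1+|s|^{r-1}).
\]
Call $u$ a weak solution if $u-m\in L^\infty(0,\infty;V\cap L^r)$, $u'\in L^\infty(0,\infty;X)$, $u(0)=u_0$, and $\xi(\chi z)=0$ for all $z\in V\cap L^r$ and $\chi\in C^1_c([0,\infty))$. Then the dissipative solutions are exactly the weak solutions that satisfy {\rm(ii)} for some nonnegative $k,p$ with $p\le2k$. They include:
\begin{itemize}
\item every weak solution satisfying the strong energy inequality, that is, {\rm(ii)} with $k=p=0$;
\item every weak solution that is a limit of Faedo--Galerkin approximations whose initial data converge in $(H^1\cap L^r)\times X$.
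\end{itemize}
\item Let $U$ solve the equation on $[0,T]$, with $\sup|U|<R$ and
\[
U-m\in C^1([0,T];V\cap L^\infty)\cap C^2([0,T];X).
\]
Then every dissipative solution with the same initial data equals $U$ on $[0,T]$, and $k=p=0$ a.e.\ there.
\end{enumerate}
\end{proposition}

\begin{remark}
For $R<\infty$, part (1) says that the equation holds up to a Radon measure, which represents the reaction of the constraint. Such a term is to be expected. The potential \eqref{log} is bounded, so even the solution of $s''+\gamma s'+f(s)=0$ reaches $\pm1$ with nonzero speed if its initial velocity is large.
\end{remark}

\subsection{Main results}
A \emph{separated steady state} is a function $\phi\in m+V$ with $\|\phi\|_{L^\infty}<R$ and $b(\phi,z)=0$ for all $z\in V$. By elliptic regularity, it belongs to $W^{2,q}(\Omega)$ for all $q<\infty$. We denote by $\omega(u)$ the set of limit points of $u(t)$ in $L^2$ as $t\to\infty$.

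\begin{theorem}[Separation of limit points]\label{septhm}
Assume {\rm(A1)--(A4)}, and let $u$ be a dissipative solution. Then $\omega(u)$ is nonempty, compact and connected in $L^2$, and it consists of separated steady states. There is $M<R$, depending on $u$ only through $\E_0$ and $m$, such that $\|\phi\|_{L^\infty}\le M$ for all $\phi\in\omega(u)$.
\end{theorem}

For $\theta\in(0,1/2)$, put $\rho(t):=(1+t)^{-1/(1-2\theta)}$. For $\theta=1/2$, put $\rho(t):=e^{-\kappa t}$ with a suitable $\kappa>0$.

\begin{theorem}[Convergence to equilibrium]\label{convthm}
Assume {\rm(A1)--(A4)}, and let $u$ be a dissipative solution of \eqref{W} or \eqref{CH}. Then there are a separated steady state $u_\infty$, an exponent $\theta\in(0,1/2]$ depending on $u_\infty$, and $C>0$ such that
\begin{equation}\label{rate}
\|u(t)-u_\infty\|_{H^1}+\|u'(t)\|_X+\|F(u(t))-F(u_\infty)\|_{L^1}+\sqrt{k(t)+p(t)}\le C\rho(t)^\theta
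\end{equation}
for a.a.\ $t>0$. The bound on the first term holds for every $t\ge0$. Moreover:
\begin{enumerate}
\item If $A+P\nabla f(u_\infty)$ is injective, one can take $\theta=1/2$.
\item If $R<\infty$ and $t$ is large, then $|\xi(\varphi)|\le C\rho(t)\|\varphi\|_{L^\infty}$ for every test function $\varphi$ that vanishes on $[0,t]$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) By Proposition~\ref{cons}, the theorem applies, for example, to $u_{tt}+\gamma u_t-\Delta u+u^{2l+1}-\lambda u=h$ for all $n,l\ge1$, $\gamma>0$ and $\lambda\in\R$.

(2) We do not claim that dissipative solutions are unique, or that $u(t)$ is eventually separated. We make no assertion about weak solutions that satisfy no energy inequality of the form \eqref{ein}.
\end{remark}

\section{Existence and Consistency of Dissipative Solutions}

\subsection{Proof of Proposition \ref{exist}}
\emph{Step 1. Approximation.}
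Put $\varepsilon_j:=\lambda_{j+1}^{-1/4}$. Let $\hb_j$ be the Moreau envelope of $\hb$ with parameter $\varepsilon_j$, and let $\beta_j:=\nabla\hb_j$ (Lemma~\ref{yos}). Since $\hb_j\le\hb$, inequality \eqref{coer} holds for $(\hb_j,\beta_j)$ and all $s\in\R^d$, with constants independent of $j$. Define $E_j$ and $b_j$ by replacing $F$ with $\hb_j-\frac K2|\cdot|^2$.

From $\hb(s)\ge\frac K2|s|^2-C$ we obtain
\[
\hb_j(s)-\frac K2|s|^2\ge-\frac{\varepsilon_jK^2}{2}|s|^2-C .
\]
Hence $E_j(y)\ge\frac14\|\nabla y\|^2-C$ on $m+V$ for large $j$. As $\beta_j$ is $\varepsilon_j^{-1}$-Lipschitz and $|\beta_j(m)|\le|\beta(m)|$, \eqref{poin} gives
\begin{equation}\label{err}
|(\beta_j(y),z-P_jz)|\le C\varepsilon_j(1+\|y\|)\|\nabla z\|,\qquad y\in L^2,\ z\in V .
\end{equation}

Let $u_j(t)\in m+P_jV$ solve the system of ordinary differential equations
\[
(u_j''+\gamma u_j',z)_X+b_j(u_j,z)=0\qquad\text{for all }z\in P_jV,
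\]
with $u_j(0)=m+P_j(u_0-m)$ and $u_j'(0)=P_ju_1$. Then
\begin{equation}\label{eneq}
\frac{d}{dt}\Big(\frac12\|u_j'\|_X^2+E_j(u_j)\Big)+\gamma\|u_j'\|_X^2=0 .
\end{equation}
By convexity and \eqref{err},
\[
\int_\Omega\hb_j(u_j(0))\,dx\le\int_\Omega\hb(u_0)\,dx+\big(\beta_j(u_j(0)),u_j(0)-u_0\big)=\int_\Omega\hb(u_0)\,dx+o(1).
\]
So the initial energies are at most $\E_0+o(1)$. Consequently $u_j-m$ is bounded in $L^\infty(0,\infty;V)$ and $u_j'$ in $L^\infty(0,\infty;X)$. Along a subsequence, $u_j\to u$ and $u_j'\to u'$ weakly star in these spaces. By the Arzel\`a--Ascoli theorem, we may also assume $u_j\to u$ in $C([0,T];L^2)$ for every $T$, and a.e.

Let $\xi_j$ be the residual \eqref{res} of $u_j$, formed with $b_j$ and $P_ju_1$. We have $\xi_j(P_j\varphi)=0$. By orthogonality,
\[
\xi_j(\varphi)=-\int_0^\infty\big(\beta_j(u_j)-Ku_j-h,\ \varphi-P_j\varphi\big)dt .
\]
Therefore \eqref{poin} and \eqref{err} imply, for all $v$ and $\chi$ as in (iii),
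\begin{equation}\label{xij}
\xi_j\big(\chi(u_j-v)\big)\to0 .
\end{equation}

\emph{Step 2. Passage to the limit.}
Take $v=m$ in \eqref{xij} and use \eqref{coer}. This shows that $\beta_j(u_j)$ and $\beta_j(u_j)\cdot(u_j-m)$ are bounded in $L^1((0,T)\times\Omega)$. By Fatou's lemma, at almost every point $\beta_j(u_j)$ is bounded along some subsequence. Since
\[
\beta_j(u_j)=\beta\big(u_j-\varepsilon_j\beta_j(u_j)\big),
\]
we conclude that $|u|<R$ at such a point. Hence $\beta_j(u_j)\to\beta(u)$ and $\hb_j(u_j)\to\hb(u)$ a.e. Another application of Fatou's lemma gives (i).

Passing to a further subsequence, define $k$ and $p$ by
\[
\tfrac12\|u_j'\|_X^2\to\tfrac12\|u'\|_X^2+k,\qquad E_j(u_j)\to E(u)+p\qquad\text{weakly star in }L^\infty(0,\infty).
\]
Lower semicontinuity gives $k,p\ge0$, and \eqref{eneq} gives (ii).

To prove (iii), write
\begin{align*}
b_j(u_j,u_j-v)-E_j(u_j)={}&\frac12\|\nabla u_j\|^2+\int_\Omega\big[\beta_j(u_j)\cdot(u_j-v)-\hb_j(u_j)\big]dx\\
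&-(\nabla u_j,\nabla v)-\frac K2\|u_j\|^2+K(u_j,v)+(h,v).
\end{align*}
Multiply by $\chi$ and integrate in time. The terms in the second line converge. Those in the first line are lower semicontinuous, since the bracket is bounded below by \eqref{coer}. Thus
\begin{equation}\label{lsc}
\liminf_{j\to\infty}\int_0^\infty\chi\,b_j(u_j,u_j-v)\,dt\ge\int_0^\infty\chi\,\big[b(u,u-v)+p\big]dt .
\end{equation}
In \eqref{xij}, the term $\int\chi\|u_j'\|_X^2\,dt$ tends to $\int\chi(\|u'\|_X^2+2k)\,dt$. All the remaining terms converge to their counterparts for $u$. Combining this with \eqref{lsc}, we obtain \eqref{vi}. \hfill$\Box$

\subsection{Proof of Proposition \ref{cons}}
(1) Let $\varphi$ be a test function that vanishes for $t\ge T$, and choose $\chi=1$ on $[0,T]$. If $m+\tau\varphi$ is a comparison function, \eqref{vi} gives
\[
\tau\,\xi(\varphi)\le\xi\big(\chi(u-m)\big)+\int_0^\infty\chi(2k-p)\,dt .
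\]
For $R=\infty$, every $\tau\in\R$ is allowed. For $R<\infty$, take $\tau=\pm(R-|m|)/(2\|\varphi\|_{L^\infty})$.

\smallskip
(2) A dissipative solution is a weak solution, by (1) and the density of $V\cap L^\infty$ in $V\cap L^r$.

Now let $u$ be a weak solution, and let $\varphi\in L^\infty(0,\infty;V\cap L^r)$ vanish for large $t$ and satisfy $\varphi'\in L^\infty(0,\infty;X)$. Extend $\varphi$ evenly to $t<0$ and mollify in time. The mollifications converge in $L^r(0,T;V\cap L^r)\cap H^1(0,T;X)$, so $\xi(\varphi)=0$. In particular $\xi(\chi(u-v))=0$, and \eqref{vi} is equivalent to $p\le2k$.

For a Faedo--Galerkin limit, define $k$ and $p$ as in Step 2. Then (ii) follows from the energy identity of the scheme. Testing the scheme with $u_j-m$ and repeating the proof of \eqref{lsc}, with $\beta$ in place of $\beta_j$, gives \eqref{vi} for $v=m$. Hence $p\le2k$.

\smallskip
(3) We use a relative energy argument, as in \cite{Struwe}. Fix $\delta>0$ so small that $v:=U+\delta U'$ satisfies $\sup|v|<R$, and extend $v$ constantly to $t>T$. Put $y:=u-U$ and
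\[
\mathcal Q:=\tfrac12\|y'\|_X^2+k+p+E(u)-E(U)-b(U,y)+\delta^{-1}(y',y)_X+\Lambda\|y\|_X^2 .
\]
By (A1) and \eqref{poin}, for $\Lambda$ large,
\[
\mathcal Q\ge c\big(\|y'\|_X^2+k+p+\|\nabla y\|^2\big).
\]
We can also write $\mathcal Q=\E+\delta^{-1}\Psi+S$, where
\[
S:=\tfrac12\|U'\|_X^2-E(U)-b(U,y)-\delta^{-1}(U',y)_X+\Lambda\|y\|_X^2
\]
is Lipschitz in time. Thus $\mathcal Q(0+)\le0$. From \eqref{ein}, \eqref{vid} and the identity $b(U,\cdot)=-(U''+\gamma U',\cdot)_X$, we get
\[
\mathcal Q'\le(\delta^{-1}-\gamma)\|y'\|_X^2+\delta^{-1}\big(2k-\|\nabla y\|^2\big)+(2\Lambda-\gamma\delta^{-1})(y',y)_X+\int_\Omega\Xi\,dx,
\]
where
\[
\Xi:=-\delta^{-1}\big(f(u)-f(U)\big)\cdot y+\big(f(u)-f(U)-\nabla f(U)y\big)\cdot U' .
\]
Fix $\tau>0$ with $\sup|U|+\tau<R$. Where $|y|\le\tau$, Taylor's formula gives $\Xi\le C|y|^2$. Where $|y|>\tau$, \eqref{coer} gives
\[
\Xi\le-\delta^{-1}\beta(u)\cdot(u-v)+C(1+|y|^2)\le C|y|^2 .
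\]
Hence $\mathcal Q'\le C\mathcal Q$, and Gronwall's lemma yields $\mathcal Q=0$. \hfill$\Box$

\section{Separation Property}

From now on, $u$ is a fixed dissipative solution. By (ii),
\begin{equation}\label{diss}
\sup_{t\ge0}\|u(t)\|_{H^1}^2+\int_0^\infty\big(\|u'\|_X^2+2k\big)dt\le C,
\end{equation}
where $C$ depends on $u$ only through $\E_0$ and $m$. The orbit is therefore continuous and precompact in $L^2$. It follows that $\omega(u)$ is nonempty, compact and connected, and that $\operatorname{dist}_{L^2}(u(t),\omega(u))\to0$.

\begin{lemma}\label{limvi}
Let $\phi\in\omega(u)$. Then $\phi\in m+V$, $|\phi|<R$ a.e., and $f(\phi)$ and $f(\phi)\cdot\phi$ are integrable. Furthermore,
\begin{equation}\label{svi}
b(\phi,\phi-v)\le0\qquad\text{for all }v\in m+V\text{ with }\|v\|_{L^\infty}<R,
\end{equation}
and $\|f(\phi)\|_{L^1}\le C$, where $C$ depends on $u$ only through $\E_0$ and $m$.
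\end{lemma}

\begin{proof}
Let $t_j\to\infty$ with $u(t_j)\to\phi$ in $L^2$, and put $u_j(t):=u(t_j+t)$ for $t\in[0,1]$. By \eqref{diss}, $\sup_t\|u_j(t)-u(t_j)\|_X\to0$. Using \eqref{poin}, we see that $u_j\to\phi$ in $C([0,1];L^2)$ and weakly in $L^2(0,1;H^1)$. We may also assume convergence a.e.

Choose $0\le\chi\in C^1_c(0,1)$ with integral one. Apply \eqref{vid} with the time-independent function $v$, and test it with $\chi(\cdot-t_j)$. By \eqref{diss}, all terms containing $u'$ or $k$ tend to zero. Hence
\[
\limsup_{j\to\infty}\int_0^1\chi\,b(u_j,u_j-v)\,dt\le0 .
\]
By \eqref{coer}, $\chi\beta(u_j)$ is bounded in $L^1$. Fatou's lemma and (A2) then give $|\phi|<R$ a.e. Fatou's lemma, applied to $\beta(u_j)\cdot(u_j-v)\ge-C$, and weak lower semicontinuity give \eqref{svi} and the stated integrability. Finally, \eqref{svi} with $v=m$ and \eqref{coer} yield $\|\beta(\phi)\|_{L^1}\le C(1+\|\phi\|^2)$.
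\end{proof}

\noindent\textbf{Proof of Theorem \ref{septhm}.}
We adapt the truncation argument of \cite[Lemma~4.1]{FW} to the inequality \eqref{svi}. By (A2) and Lemma~\ref{limvi}, there is $M\in(|m|,R)$ such that
\begin{equation}\label{chooseM}
f(s)\cdot\frac{s}{|s|}\ge1+2\|h\|_{L^\infty}+\sup_{\phi\in\omega(u)}\big|\overline{f(\phi)}\big|\qquad\text{for }M\le|s|<R .
\end{equation}
Let $\pi_M$ be the projection of $\R^d$ onto the closed ball of radius $M$. For $\phi\in\omega(u)$, put $y:=\phi-\pi_M\phi$. Set $\eta:=0$ for problem \eqref{W} and $\eta:=\overline y$ for problem \eqref{CH}.

Since $|\phi|<R$ a.e., we have $|\eta|<R-M$. Thus $v:=\pi_M\phi+\eta$ is admissible in \eqref{svi}, and $\phi-v=y-\eta$. The map $s\mapsto s-\pi_Ms$ is monotone and Lipschitz, so $\nabla\phi:\nabla y\ge0$ a.e. We deduce that
\[
\int_{\{|\phi|>M\}}f(\phi)\cdot\frac{\phi}{|\phi|}\,|y|\,dx\le\Big(2\|h\|_{L^\infty}+\big|\overline{f(\phi)}\big|\Big)\int_\Omega|y|\,dx .
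\]
By \eqref{chooseM}, $y=0$, that is, $\|\phi\|_{L^\infty}\le M$.

We may now take $v=\phi\pm\tau z$ in \eqref{svi}, with $z\in V\cap L^\infty$ and $\tau$ small. This gives $b(\phi,z)=0$, and by density the same holds for all $z\in V$. \hfill$\Box$

\section{Long-time Behavior}

\subsection{Reduction to finitely many modes}
Fix $N\ge1$ with $\lambda_{N+1}\ge2K$, and fix $q>\max\{n,2\}$. Put
\[
V_N:=\{z\in V:P_Nz=0\},\qquad \Pi y:=\big((y,e_1),\dots,(y,e_N)\big)\in\R^N .
\]
By \eqref{poin},
\begin{equation}\label{gap}
K\|z\|^2\le\tfrac12\|\nabla z\|^2\qquad\text{for }z\in V_N .
\end{equation}

\begin{lemma}\label{red}
There are an open set $O\supset\Pi\omega(u)$ in $\R^N$ and a real analytic map $w:O\to W^{2,q}(\Omega)$ such that, for $a\in O$,
\begin{equation}\label{weq}
w(a)\in m+V,\quad \Pi w(a)=a,\quad \|w(a)\|_{L^\infty}<R,\quad b(w(a),z)=0\ \text{ for all }z\in V_N .
\end{equation}
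Moreover, $w(\Pi\phi)=\phi$ for $\phi\in\omega(u)$. The function $g(a):=E(w(a))$ is real analytic, with $\partial_ig(a)=b(w(a),e_i)$. Every $y\in m+V$ with $\Pi y=a\in O$ satisfies
\begin{equation}\label{fib}
E(y)-g(a)\ge\tfrac14\|\nabla(y-w(a))\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in\omega(u)$. Define
\[
Z:=V_N\cap D(A)\cap W^{2,q},\qquad Z_0:=\{y\in H\cap L^q:P_Ny=0\}.
\]
For $a$ near $\Pi\phi$ and small $z\in Z$, put
\[
W:=\phi+\sum_{i=1}^N(a-\Pi\phi)_ie_i+z,\qquad \Theta(a,z):=(I-P_N)P\big[-\Delta W+f(W)-h\big]\in Z_0 .
\]
By Theorem~\ref{septhm}, $\phi(\overline\Omega)$ is a compact subset of $B$. The function $f$ extends holomorphically to a complex neighborhood of this set, and $W^{2,q}\subset C(\overline\Omega)$. Hence $\Theta$ is analytic near $(\Pi\phi,0)$, where it vanishes.

The derivative of $\Theta$ with respect to $z$ at this point is
\[
A+(I-P_N)P\nabla f(\phi):Z\to Z_0 .
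\]
It is a compact perturbation of an isomorphism. It is injective, because (A1) and \eqref{gap} give
\[
\|\nabla z\|^2+(\nabla f(\phi)z,z)\ge\tfrac12\|\nabla z\|^2 .
\]
Thus it is invertible, and Lemma~\ref{ift} provides an analytic solution of \eqref{weq} near $\Pi\phi$, with $w(\Pi\phi)=\phi$.

Let $y\in m+V$ with $\Pi y=a$. Then $z:=y-w(a)\in V_N$. By (A1), \eqref{weq} and \eqref{gap},
\[
E(y)-E(w(a))\ge b(w(a),z)+\tfrac12\|\nabla z\|^2-\tfrac K2\|z\|^2\ge\tfrac14\|\nabla z\|^2 .
\]
This is \eqref{fib}. It shows that $w(a)$ is the unique minimizer of $E$ subject to $\Pi y=a$. Hence the local definitions of $w$ agree wherever they overlap.

Finally, $\partial_iw-e_i\in V_N$, so $\partial_ig=b(w,\partial_iw)=b(w,e_i)$.
\end{proof}

In particular, $\nabla g=0$ on $\Pi\omega(u)$. By Lemma~\ref{loj}, $g$ is locally constant on this connected set, so it takes a single value $g_\infty$ there. Cover $\Pi\omega(u)$ by finitely many of the neighborhoods given by Lemma~\ref{loj}, chosen so that $|g-g_\infty|\le1$ on each. We obtain $\theta\in(0,1/2]$ and a compact neighborhood $\mathcal N\subset O$ of $\Pi\omega(u)$ such that
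\begin{equation}\label{LS}
|g(a)-g_\infty|^{1-\theta}\le C|\nabla g(a)|\qquad\text{for }a\in\mathcal N .
\end{equation}

The next lemma replaces the {\L}ojasiewicz--Simon inequality. It imposes no smallness on $y-w(\Pi y)$.

\begin{lemma}\label{key}
For $a\in O$, put
\[
\zeta(a):=\sum_{i=1}^N\partial_ig(a)e_i,\qquad v_\delta(a):=w(a)-\delta\zeta(a).
\]
If $\delta>0$ is small enough, then $\sup_{a\in\mathcal N}\|v_\delta(a)\|_{L^\infty}<R$ and
\begin{equation}\label{keyineq}
b\big(y,y-v_\delta(a)\big)\ge E(y)-g(a)+\frac\delta2|\nabla g(a)|^2 .
\end{equation}
This holds for every $y\in m+V$ such that $a=\Pi y\in\mathcal N$, $|y|<R$ a.e., and $f(y)$ and $f(y)\cdot y$ are integrable.
\end{lemma}

\begin{proof}
We omit the argument $a$ and write $v=v_\delta$. Since $\mathcal N$ is compact and $\|\zeta\|_{W^{1,\infty}}\le C|\nabla g|$, there is $\varrho<R$ such that $|w|\le\varrho$ and $|v|\le\varrho$ for all small $\delta$. By Lemma~\ref{red}, $b(w,\zeta)=|\nabla g|^2$. Taylor's formula on the ball $\{|s|\le\varrho\}$ therefore gives
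\[
E(v)\le g-\delta|\nabla g|^2+C\delta^2|\nabla g|^2 .
\]
On the other hand, (A1) implies
\[
b(y,y-v)\ge E(y)-E(v)+\tfrac12\|\nabla(y-v)\|^2-\tfrac K2\|y-v\|^2 .
\]
Here $y-v=z+\delta\zeta$ with $z:=y-w\in V_N$, and the two summands are orthogonal in both $H$ and $V$. By \eqref{gap},
\[
\tfrac12\|\nabla(y-v)\|^2-\tfrac K2\|y-v\|^2\ge-\tfrac K2\delta^2|\nabla g|^2 .
\]
Combining the three inequalities and taking $\delta$ small, we obtain \eqref{keyineq}.
\end{proof}

\subsection{Convergence to equilibrium}
\noindent\textbf{Proof of Theorem \ref{convthm}.}

\emph{Step 1. A Lyapunov functional.}
Put $a(t):=\Pi u(t)$. This function is Lipschitz, with $|a'|\le C\|u'\|_X$. Since $u(t)$ approaches $\omega(u)$, there is $T_0$ such that $a(t)\in\mathcal N$ for $t\ge T_0$.

Fix $\delta$ as in Lemma~\ref{key}. Put $v(t):=v_\delta(a(t))$ for $t\ge T_0$ and $v(t):=v(T_0)$ for $t<T_0$. Then $v$ is a comparison function, and $\|v'\|_X\le C\|u'\|_X$. On $(T_0,\infty)$, define
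\[
\mathcal R:=E(u)-g(a)\ge0,\qquad Y:=\big(\|u'\|_X^2+k+p+\mathcal R+|\nabla g(a)|^2\big)^{1/2}.
\]
By (ii), $Y$ is bounded. By \eqref{poin} and \eqref{fib},
\begin{equation}\label{uv}
\|u-v\|_X^2\le C\big(\mathcal R+|\nabla g(a)|^2\big).
\end{equation}
Hence $\Psi=(u',u-v)_X$ satisfies $|\Psi|\le CY^2$.

Insert \eqref{keyineq} into \eqref{vid}, and estimate $\gamma\Psi$ by Young's inequality and \eqref{uv}. For some $C_1>0$, we obtain
\[
\Psi'+\frac12\mathcal R+\frac\delta4|\nabla g(a)|^2+p\le C_1\big(\|u'\|_X^2+2k\big)\qquad\text{in }\mathcal D'(T_0,\infty).
\]
Set
\[
\mathcal H:=\E-g_\infty+\frac{\gamma}{2C_1}\Psi .
\]
Together with \eqref{ein}, the preceding inequality gives
\begin{equation}\label{H1}
\mathcal H'\le-cY^2\qquad\text{in }\mathcal D'(T_0,\infty).
\end{equation}
We also have
\begin{equation}\label{split}
\E-g_\infty=\tfrac12\|u'\|_X^2+k+p+\mathcal R+\big(g(a)-g_\infty\big).
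\end{equation}
By \eqref{LS}, it follows that $|\mathcal H|\le C(Y^2+Y^{1/(1-\theta)})$. Since $Y$ is bounded and $\theta\le1/2$,
\begin{equation}\label{H2}
|\mathcal H|^{1-\theta}\le CY\qquad\text{a.e.\ in }(T_0,\infty).
\end{equation}

\emph{Step 2. Convergence and rate.}
Apply Lemma~\ref{ode} to \eqref{H1} and \eqref{H2}. For $t>T_0$,
\begin{equation}\label{dec}
0\le\mathcal H(t)\le C\rho(t),\qquad \int_t^\infty Y^2ds\le C\rho(t),\qquad \int_t^\infty Y\,ds\le C\rho(t)^\theta .
\end{equation}
Thus $u'\in L^1(0,\infty;X)$, and $\omega(u)$ consists of a single point $u_\infty$. In particular, $\theta$ in \eqref{LS} can be taken to be an exponent given by Lemma~\ref{loj} at $a_\infty:=\Pi u_\infty$. Since $\nabla g(a_\infty)=0$,
\begin{equation}\label{adec}
|a(t)-a_\infty|\le C\rho(t)^\theta,\qquad |g(a(t))-g_\infty|\le C\rho(t)^{2\theta}.
\end{equation}

The energy $\E$ is essentially nonincreasing. So for a.a.\ $t>T_0+1$,
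\[
\E(t)-g_\infty\le\int_{t-1}^t\big(\mathcal H+CY^2\big)ds\le C\rho(t).
\]
By \eqref{split} and \eqref{adec}, and since $\rho\le\rho^{2\theta}$,
\[
\|u'\|_X^2+k+p+\mathcal R\le C\rho^{2\theta}.
\]
Now \eqref{fib} and the identity $w(a_\infty)=u_\infty$ give
\[
\|u-u_\infty\|_{H^1}\le C\sqrt{\mathcal R}+\|w(a)-w(a_\infty)\|_{H^1}\le C\rho^\theta .
\]
By weak continuity of $u$ in $H^1$, this bound holds for every large $t$.

Next, the function $D:=\hb(u)-\hb(u_\infty)-\beta(u_\infty)\cdot(u-u_\infty)$ is nonnegative. Since $b(u_\infty,u-u_\infty)=0$,
\[
\int_\Omega D\,dx=E(u)-g_\infty-\tfrac12\|\nabla(u-u_\infty)\|^2+\tfrac K2\|u-u_\infty\|^2\le C\rho^{2\theta}.
\]
Hence $\|F(u)-F(u_\infty)\|_{L^1}\le C\rho^\theta$. On bounded time intervals, the left-hand side of \eqref{rate} is bounded by (ii). This proves \eqref{rate}.

\emph{Step 3. Assertions (1) and (2).}
Suppose that $\nabla^2g(a_\infty)\alpha=0$, and put $z:=\sum_i\alpha_i\partial_iw(a_\infty)$. Differentiating \eqref{weq} and the formula $\partial_ig=b(w,e_i)$, we find that $z$ lies in the kernel of $A+P\nabla f(u_\infty)$. Moreover, $\Pi z=\alpha$. If this operator is injective, then $\nabla^2g(a_\infty)$ is invertible, and \eqref{LS} holds with $\theta=1/2$ near $a_\infty$. This proves (1).

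For (2), let $t>T_0+1$, and let $\varphi$ be a test function that vanishes on $[0,t]$ and satisfies $\|\varphi\|_{L^\infty}\le1$. Choose $\chi\in C^1_c(t-1,\infty)$ with $0\le\chi\le1$, $|\chi'|\le2$ and $\chi\varphi=\varphi$. Put $\tau:=\frac12(R-\|v\|_{L^\infty})$. Applying \eqref{vi} to $v\pm\tau\varphi$ gives
\[
\tau|\xi(\varphi)|\le\xi\big(\chi(u-v)\big)+\int_0^\infty\chi(2k-p)\,ds .
\]
By \eqref{keyineq}, $b(u,u-v)\ge0$ on the support of $\chi$. So the right-hand side is at most $C\int_{t-1}^\infty Y^2ds$, which is at most $C\rho(t)$ by \eqref{dec}. \hfill$\Box$

\appendix
\section{Auxiliary Lemmas}

The first three lemmas are standard.

\begin{lemma}[{\cite[Chapter~II]{Brezis}}]\label{yos}
Let $\hb$ and $\beta$ be as in Section 2. For $\varepsilon>0$, the function
\[
\hb_\varepsilon(s):=\min_{\sigma\in\R^d}\Big\{\hb(\sigma)+\frac{|s-\sigma|^2}{2\varepsilon}\Big\}
\]
is convex and of class $C^1$, and $\inf\hb\le\hb_\varepsilon\le\hb$. Its gradient $\beta_\varepsilon$ is $\varepsilon^{-1}$-Lipschitz and satisfies $\beta_\varepsilon(s)=\beta(s-\varepsilon\beta_\varepsilon(s))$. In $B$, we have $|\beta_\varepsilon|\le|\beta|$, and $(\hb_\varepsilon,\beta_\varepsilon)\to(\hb,\beta)$ locally uniformly as $\varepsilon\to0$.
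\end{lemma}

\begin{lemma}[{\cite[Chapter~4]{BT}}]\label{ift}
Let $\Theta$ be a real analytic map from a neighborhood of $(a_0,0)$ in $\R^N\times Z$ to $Z_0$, where $Z$ and $Z_0$ are Banach spaces. Suppose that $\Theta(a_0,0)=0$ and that $D_z\Theta(a_0,0)$ is an isomorphism. Then there is a real analytic map $a\mapsto z(a)$, defined near $a_0$, with $z(a_0)=0$ and $\Theta(a,z(a))=0$.
\end{lemma}

\begin{lemma}[\cite{Loj}]\label{loj}
Let $g$ be real analytic near $a_0\in\R^N$. Then there are $\theta\in(0,1/2]$ and $C>0$ such that $|g(a)-g(a_0)|^{1-\theta}\le C|\nabla g(a)|$ in a neighborhood of $a_0$.
\end{lemma}

\begin{lemma}\label{ode}
Let $\mathcal H,Y\in L^\infty(T_0,\infty)$, with $Y\ge0$, satisfy \eqref{H1} and \eqref{H2}. Then $\mathcal H$ agrees a.e.\ with a nonincreasing function for which \eqref{dec} holds.
\end{lemma}

\begin{proof}
By \eqref{H1}, $\mathcal H$ has a nonincreasing representative, whose pointwise derivative is at most $-cY^2$ a.e. Since $\mathcal H$ is bounded, $Y\in L^2(T_0,\infty)$. By \eqref{H2}, the limit of $\mathcal H$ at infinity must then be zero. Hence $\mathcal H\ge0$ and $c\int_t^\infty Y^2ds\le\mathcal H(t)$.

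If $\mathcal H$ vanishes at some time, then $\mathcal H$ and $Y$ vanish a.e.\ afterwards. On the interval where $\mathcal H>0$, we have a.e.
\[
-(\mathcal H^\theta)'\ge c\,\mathcal H^{\theta-1}Y^2\ge cY,\qquad \mathcal H'\le-c\,\mathcal H^{2(1-\theta)} .
\]
Recall that the integral of the pointwise derivative of a nondecreasing function does not exceed its increment. Applied to $-\mathcal H^\theta$, this gives $\int_t^\infty Y\,ds\le C\mathcal H(t)^\theta$. Applied to $\mathcal H^{2\theta-1}$ if $\theta<1/2$, and to $-\ln\mathcal H$ if $\theta=1/2$, it gives $\mathcal H\le C\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy, Nonlinear Anal. 67 (2007).

\bibitem{Amann} H. Amann, Saddle points and multiple solutions of differential equations, Math. Z. 169 (1979).

\bibitem{BRSS} E. Bonetti, E. Rocca, R. Scala and G. Schimperna, On the strongly damped wave equation with constraint, Comm. Partial Differential Equations 42 (2017).

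\bibitem{Brezis} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{BT} B. Buffoni and J. Toland, Analytic Theory of Global Bifurcation, Princeton University Press, 2003.

\bibitem{CHJ} R. Chill, A. Haraux and M. A. Jendoubi, Applications of the {\L}ojasiewicz--Simon gradient inequality to gradient-like evolution equations, Anal. Appl. 7 (2009).

\bibitem{EL} T. Eiter and R. Lasarzik, Existence of energy-variational solutions to a class of hyperbolic conservation laws, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{FW} T. Fukao and H. Wu, Separation property and convergence to equilibrium for the equation and dynamic boundary condition of Cahn--Hilliard type with singular potential, Asymptot. Anal. 124 (2021).

\bibitem{GJ} P. Galenko and D. Jou, Diffuse-interface model for rapid phase transformations in nonequilibrium systems, Phys. Rev. E 71 (2005).

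\bibitem{GOPW} M. Grasselli, B. Ouyang, A. Poiatti and H. Wu, The Cahn--Hilliard--Darcy--Forchheimer system with surfactant: existence and long-time behavior of global weak solutions, arXiv:2603.22172.

\bibitem{GSSZ} M. Grasselli, G. Schimperna, A. Segatti and S. Zelik, On the 3D Cahn--Hilliard equation with inertial term, J. Evol. Equ. 9 (2009).

\bibitem{HJ} A. Haraux and M. A. Jendoubi, Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity, Calc. Var. Partial Differential Equations 9 (1999).

\bibitem{HJbook} A. Haraux and M. A. Jendoubi, The Convergence Problem for Dissipative Autonomous Systems, Springer, 2015.

\bibitem{Jen} M. A. Jendoubi, Convergence of global and bounded solutions of the wave equation with linear dissipation and analytic nonlinearity, J. Differential Equations 144 (1998).

\bibitem{JP} M. A. Jendoubi and P. Pol\'a\v{c}ik, Non-stabilizing solutions of semilinear hyperbolic and elliptic equations with damping, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003).

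\bibitem{KSZ} V. Kalantarov, A. Savostianov and S. Zelik, Attractors for damped quintic wave equations in bounded domains, Ann. Henri Poincar\'e 17 (2016).

\bibitem{Lions} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, 1969.

\bibitem{Loj} S. {\L}ojasiewicz, Ensembles semi-analytiques, IHES lecture notes, 1965.

\bibitem{SS} R. Scala and G. Schimperna, On the viscous Cahn--Hilliard equation with singular potential and inertial term, AIMS Math. 1 (2016).

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, On blow-up for the supercritical defocusing nonlinear wave equation, Forum Math. Pi 13 (2025).

\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).

\bibitem{Strauss} W. A. Strauss, On weak solutions of semi-linear hyperbolic equations, An. Acad. Brasil. Ci. 42 (1970).

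\bibitem{Struwe} M. Struwe, On uniqueness and stability for supercritical nonlinear wave and Schr\"odinger equations, Int. Math. Res. Not. (2006).

\bibitem{Tao} T. Tao, Finite-time blowup for a supercritical defocusing nonlinear wave system, Anal. PDE 9 (2016).

\bibitem{WZ} H. Wu and S. Zheng, Convergence to equilibrium for the damped semilinear wave equation with critical exponent and dissipative boundary condition, Quart. Appl. Math. 64 (2006).

\bibitem{Zelik} S. Zelik, Asymptotic regularity of solutions of singularly perturbed damped wave equations with supercritical nonlinearities, Discrete Contin. Dyn. Syst. 11 (2004).

\end{thebibliography}

\end{document}
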